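\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Commutativity preservers on zLpd Banach algebras]{Commutativity preservers on zero Lie product determined Banach algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Bre\v sar's theorem on bijective commutativity preserving linear maps defined on zero Lie product determined Banach algebras. Its algebraic part uses nothing beyond the definition of a $3$-free ring. The semiprimeness assumption of the original theorem turns out to be superfluous.
\end{abstract}
\maketitle

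\section{Introduction}

Let $A$ be a complex Banach algebra and write $[x,y]=xy-yx$. Each continuous linear functional $\omega$ on $A$ gives a continuous bilinear functional $(x,y)\mapsto\omega([x,y])$ that vanishes on commuting pairs. If there are no others, $A$ is called {\em zero Lie product determined} ({\em zLpd}). These algebras were introduced and studied in \cite{ABEV0, ABEV}; all $C^*$-algebras and all group algebras $L^1(G)$ are among them.

A map $\theta$ between algebras {\em preserves commutativity} if $\theta(x)$ and $\theta(y)$ commute whenever $x$ and $y$ do (see \cite{Sem} for a survey). Bre\v sar and Miers \cite{BM} described the additive bijections that preserve commutativity in both directions between von Neumann algebras without central summands of type $I_1$ or $I_2$. In \cite[Theorem 5.3]{B}, Bre\v sar treated continuous linear bijections $\theta:A\to B$ that are assumed to preserve it in just one direction. Here $A$ and $B$ are $3$-free unital Banach algebras, and $A$ is semiprime and zLpd. He showed that $\theta$ has the standard form unless it sends a noncentral ideal into the center. Our purpose is to give a simpler proof of this theorem, one that does not need $A$ to be semiprime.

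The subject is also treated by functional identities in \cite[Section 7.2]{zpd}; we have not had access to that account, and our comparisons refer to \cite{B}. Recently, Bre\v sar, Escolano, Peralta and Villena \cite{BEPV} described surjective additive commutativity preservers between unital Banach algebras with no quotient isomorphic to $\mathbb C$ or $M_2(\mathbb C)$. They do not need the zLpd property. However, they apply \cite[Theorem 7.3]{FIbook} in each primitive quotient of $B$ and require $B$ to be semisimple, so their result does not contain the one considered here.

In Section \ref{s2}, we recall the definition of $3$-freeness and derive from it two lemmas about a second multiplication on a $3$-free algebra. This point of view is familiar from the study of Lie-admissible algebras \cite{BC}. In substance, the lemmas are the opening steps of the proof in \cite{B}, which go back to \cite[Theorem 6.1]{FIbook}. We prove them directly, without the results of \cite[Chapter 4]{FIbook} that are quoted in \cite{B}.

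The theorem is proved in Section \ref{s3}, where the main simplification takes place. The proof in \cite{B} continues with a lemma of Herstein on Lie ideals, two theorems on centralizing maps of semiprime rings, and the descriptions of commuting linear and quadratic maps. It then constructs an isomorphism between the centers, a homomorphism, and an antihomomorphism, and only after that the map $\sigma$ of the standard form. We introduce $\sigma$ at the outset and replace these steps by one observation: {\em the elements $x$ such that $\theta(x)$ is central and $\sigma(x)=0$ form an ideal, and if this ideal is zero, then $\theta^{-1}$ satisfies the same functional identity as $\theta$}. It then suffices to use the first lemma again, with $A$ and $B$ interchanged. The formula for $\sigma$, the closed graph argument, and the idea of obtaining invertibility and surjectivity from $\theta^{-1}$ are taken from \cite{B}, which in turn draws on \cite{BM}.

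\section{Preliminaries on functional identities}\label{s2}

Let $R$ be a unital algebra with center $Z=Z(R)$. We write $u\equiv v$ if $u-v\in Z$. Such congruences can be added, and multiplied by elements of $Z$.

Let $m\ge1$ and $I,J\subseteq\{1,\dots,m\}$, and consider an expression
$$\Phi=\sum_{i\in I}E_ix_i+\sum_{j\in J}x_jF_j.$$
Here $E_i$ and $F_j$ are arbitrary $R$-valued functions of $x_1,\dots,x_m\in R$, except that $E_i$ does not depend on $x_i$ and $F_j$ does not depend on $x_j$. These functions are called {\em standard} if
\begin{equation}\label{st}
E_i=\sum_{j\in J\setminus\{i\}}x_jp_{ij}+\gamma_i,\qquad
F_j=-\sum_{i\in I\setminus\{j\}}p_{ij}x_i-\gamma_j
\end{equation}
for all $i\in I$, $j\in J$, where $p_{ij}$ is an $R$-valued function independent of $x_i$ and $x_j$, $\gamma_k$ is a $Z$-valued function independent of $x_k$, and $\gamma_k=0$ for $k\notin I\cap J$.

\begin{definition}[see \cite{FIbook}]
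The algebra $R$ is {\em $3$-free} if, for every such $\Phi$, the functions $E_i$, $F_j$ are standard in each of the following two cases:
\begin{enumerate}
\item[(i)] $\Phi=0$ identically and $|I|,|J|\le3$;
\item[(ii)] $\Phi\equiv0$ identically and $|I|,|J|\le2$.
\end{enumerate}
\end{definition}

For the rest of this section, $R$ is $3$-free. Taking first $m=1$, $I=J=\{1\}$, and then $m=2$, $I=\emptyset$, $J=\{1,2\}$ in (ii), we obtain two rules.
\begin{enumerate}
\item[(F1)] If $ux\equiv xv$ for all $x\in R$, then $u=v\in Z$. In particular, $uR\subseteq Z$ implies $u=0$, so $Z$ contains no nonzero ideal of $R$.
\item[(F2)] If $xg(y)+yh(x)\equiv0$ for all $x,y\in R$, then $g=h=0$.
\end{enumerate}

\begin{lemma}\label{l1}
Let $(x,y)\mapsto x*y$ be a bilinear map $R\times R\to R$ such that
\begin{equation}\label{cyc}
[x*y,z]+[y*z,x]+[z*x,y]=0\quad\mbox{for all $x,y,z\in R$.}
\end{equation}
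Then there are $\alpha,\beta\in Z$ and a linear map $\mu:R\to Z$ such that
\begin{equation}\label{form}
x*y\equiv\alpha xy+\beta yx+\mu(x)y+\mu(y)x\quad\mbox{for all $x,y\in R$.}
\end{equation}
\end{lemma}

\begin{proof}
With $(x_1,x_2,x_3)=(x,y,z)$, the identity \eqref{cyc} falls under (i), where $E_1=y*z$, $E_2=z*x$, $E_3=x*y$, and $F_i=-E_i$. We write out \eqref{st} for $E_1$, $E_2$, $E_3$, $F_3$, renaming the variables in the first two formulas:
\begin{align*}
x*y&\equiv xp_{12}(y)+yp_{13}(x),\\
x*y&\equiv xp_{23}(y)+yp_{21}(x),\\
x*y&=xp_{31}(y)+yp_{32}(x)+\gamma_3(x,y),\\
x*y&=p_{13}(y)x+p_{23}(x)y+\gamma_3(x,y).
\end{align*}
Put $p=p_{31}$ and $q=p_{32}$. By (F2), the first three lines give $p_{13}=q$ and $p_{23}=p$. The last two lines therefore give
$$q(y)x+p(x)y-xp(y)-yq(x)=0.$$
This identity also falls under (i). Hence there are $\alpha,\beta\in R$ and maps $\mu,\eta:R\to Z$ such that
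\begin{align*}
q(y)&=y\beta+\mu(y), & p(x)&=x\alpha+\eta(x),\\
p(y)&=\alpha y+\mu(y), & q(x)&=\beta x+\eta(x).
\end{align*}
Thus $\alpha x\equiv x\alpha$ and $\beta x\equiv x\beta$, so $\alpha,\beta\in Z$ by (F1). Now $x*y\equiv xp(y)+yq(x)$ becomes \eqref{form}. Since $*$ is bilinear, \eqref{form} shows that
$$\big(\mu(x+tx')-\mu(x)-t\mu(x')\big)R\subseteq Z$$
for all $x,x'\in R$ and all scalars $t$. By (F1), $\mu$ is linear.
\end{proof}

In the situation of Lemma \ref{l1}, we set
$$[x,y]_*=x*y-y*x,\qquad \kappa=\alpha+\beta,\qquad \sigma(x)=\kappa x+\mu(x).$$
Then $\sigma(Z)\subseteq Z$, and we read off from \eqref{form} that, for all $x,y\in R$ and $c\in Z$,
\begin{gather}
[x,y]_*\equiv(\alpha-\beta)[x,y],\label{lie}\\
c*x\equiv x*c\equiv\sigma(c)x.\label{cen}
\end{gather}

\begin{lemma}\label{l2}
If, in addition, $*$ is associative, then $\alpha\beta=0$ and
\begin{equation}\label{mult}
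\sigma(x*y)=\sigma(x)\sigma(y)-\beta^2[x,y]\quad\mbox{for all $x,y\in R$.}
\end{equation}
\end{lemma}

\begin{proof}
Put $x\diamond y=\alpha xy+\beta yx$. This product is $Z$-bilinear, and $c\diamond x=x\diamond c=\kappa cx$ for $c\in Z$. Define $Z$-valued maps $\nu$ and $\varepsilon$ by
\begin{align*}
x*y&=x\diamond y+\mu(x)y+\mu(y)x+\nu(x,y),\\
\varepsilon(x,y)&=\kappa\nu(x,y)+\mu(x*y)-\mu(x)\mu(y).
\end{align*}
Then
\begin{align*}
(x*y)*z&\equiv(x*y)\diamond z+\mu(x*y)z+\mu(z)(x*y)\\
&\equiv(x\diamond y)\diamond z+\varepsilon(x,y)z+S,\\
x*(y*z)&\equiv x\diamond(y*z)+\mu(y*z)x+\mu(x)(y*z)\\
&\equiv x\diamond(y\diamond z)+\varepsilon(y,z)x+S,
\end{align*}
where in both cases
\begin{align*}
S={}&\mu(x)\,y\diamond z+\mu(y)\,x\diamond z+\mu(z)\,x\diamond y\\
&+\mu(y)\mu(z)x+\mu(x)\mu(z)y+\mu(x)\mu(y)z.
\end{align*}
Since $(x\diamond y)\diamond z-x\diamond(y\diamond z)=[w,[x,z]]$ with $w=\alpha\beta y$, associativity yields
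\begin{equation}\label{ass}
\big(wx+\varepsilon(x,y)\big)z-\big(wz+\varepsilon(y,z)\big)x-x(zw)+z(xw)\equiv0.
\end{equation}
For fixed $y$, this is an identity in $x$ and $z$ that falls under (ii). Formula \eqref{st} for the left coefficient of $z$ provides $v\in R$ with $wx\equiv xv$ for all $x$, so $w\in Z$ by (F1). As $y$ is arbitrary, $\alpha\beta R\subseteq Z$, and hence $\alpha\beta=0$. Now \eqref{ass} reads $z\varepsilon(x,y)-x\varepsilon(y,z)\equiv0$, so $\varepsilon=0$ by (F2). Therefore
$$\sigma(x*y)-\sigma(x)\sigma(y)=\kappa(x\diamond y-\kappa xy)+\varepsilon(x,y)=-\kappa\beta[x,y].$$
This is \eqref{mult}, since $\kappa\beta=\beta^2$.
\end{proof}

\section{Commutativity preserving linear bijections}\label{s3}

A linear bijection $\sigma:A\to B$ is the {\em direct sum of an isomorphism and an antiisomorphism} if there are decompositions into ideals $A=A_1\oplus A_2$ and $B=B_1\oplus B_2$ such that $\sigma$ maps $A_1$ isomorphically onto $B_1$ and $A_2$ antiisomorphically onto $B_2$. Such a map preserves commutativity, and it continues to do so if we multiply it by a central element and add a center-valued map. Preservers of a different kind, which send a noncentral ideal into the center, are constructed in \cite[Example 5.1]{B}.

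The following is \cite[Theorem 5.3]{B}, without the assumption that $A$ is semiprime.

\begin{theorem}\label{t}
Let $A$ and $B$ be $3$-free unital Banach algebras, with $A$ zLpd, and let $\theta:A\to B$ be a continuous linear bijection that preserves commutativity. Then exactly one of the following is true.
\begin{enumerate}
\item[{\rm (a)}] There is a noncentral ideal $K$ of $A$ with $\theta(K)\subseteq Z(B)$, and $\theta^{-1}$ does not preserve commutativity.
\item[{\rm (b)}] $\theta^{-1}$ preserves commutativity, and
$$\theta(x)=\lambda\sigma(x)+\tau(x)\quad\mbox{for all $x\in A$,}$$
where $\lambda\in Z(B)$ is invertible, $\tau:A\to Z(B)$ is linear and continuous, and $\sigma:A\to B$ is continuous and is the direct sum of an isomorphism and an antiisomorphism.
\end{enumerate}
\end{theorem}

\begin{proof}
Every associative algebra satisfies
\begin{equation}\label{id}
[xy,z]+[yz,x]+[zx,y]=0.
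\end{equation}
For each continuous linear functional $\xi$ on $B$, the zLpd property provides a linear functional $\omega$ on $A$ with $\xi([\theta(x),\theta(y)])=\omega([x,y])$. The functionals $\xi$ separate points, so \eqref{id} implies
\begin{equation}\label{th}
[\theta(xy),\theta(z)]+[\theta(yz),\theta(x)]+[\theta(zx),\theta(y)]=0.
\end{equation}

By the open mapping theorem, $\theta$ is a homeomorphism. We use it to identify $A$ with $B$ as a topological vector space, so that $\theta$ becomes the identity map. From now on, $xy$ is the product of $B$, $x*y$ is the product of $A$, and congruences are taken modulo $Z=Z(B)$. Since $\theta$ preserves commutativity, $Z(A)\subseteq Z$. Identity \eqref{th} is now \eqref{cyc}, so both lemmas apply with $R=B$, and we keep their notation.

Let
$$K=\{c\in Z\,:\,\sigma(c)=0\}.$$
If $c\in K$ and $x\in A$, then $c*x$ and $x*c$ lie in $Z$ by \eqref{cen}, and in the kernel of $\sigma$ by \eqref{mult}. Thus $K$ is an ideal of $A$. If $K\ne\{0\}$, then $K\not\subseteq Z(A)$, by (F1) for the algebra $A$. Some $c\in K$ and $x\in A$ then satisfy $[c,x]_*\ne0$ although $[c,x]=0$, and (a) holds.

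Assume that $K=\{0\}$. We first show that the two products can be interchanged. Since $[\sigma(x),\sigma(y)]=\kappa^2[x,y]$, formula \eqref{mult} gives
$$\sigma([x,y]_*)=(\kappa^2-2\beta^2)[x,y].$$
By this and \eqref{lie}, a finite sum $\sum_i[x_i,y_i]_*$ lies in $K$ whenever $\sum_i[x_i,y_i]=0$. That is,
\begin{equation}\label{key}
\sum_i[x_i,y_i]=0\implies\sum_i[x_i,y_i]_*=0.
\end{equation}
For a single summand, this says that $\theta^{-1}$ preserves commutativity; in particular, $Z(A)=Z$. Applied to \eqref{id}, it gives
$$[xy,z]_*+[yz,x]_*+[zx,y]_*=0.$$
Hence Lemma \ref{l1} also applies to the algebra $R=A$ and the bilinear map $(x,y)\mapsto xy$, and its congruences are taken modulo the same space $Z$.

The resulting versions of \eqref{lie} and \eqref{cen} provide an element $d\in Z$ and, for each $c\in Z$, an element $c'\in Z$, such that $[x,y]\equiv d*[x,y]_*$ and $cx\equiv c'*x$ for all $x,y$. Combining them with \eqref{lie} and \eqref{cen} themselves, we get
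$$[x,y]\equiv\sigma(d)(\alpha-\beta)[x,y]\qquad\mbox{and}\qquad cx\equiv\sigma(c')x.$$
The first congruence says that $x(uy)-y(ux)\equiv0$ for the central element $u=1-\sigma(d)(\alpha-\beta)$, so $u=0$ by (F2). Thus $\alpha-\beta$ is invertible in $Z(B)$, and so is $\kappa$, because $\alpha\beta=0$ gives $\kappa^2=(\alpha-\beta)^2$. The second congruence and (F1) give $c=\sigma(c')$, so $\sigma(Z)=Z$.

Put $\lambda=\kappa^{-1}$ and $\tau=-\lambda\mu$. By the definition of $\sigma$,
\begin{equation}\label{fin}
x=\lambda\sigma(x)+\tau(x),
\end{equation}
which is the formula in (b). If $\sigma(x)=0$, then $x\in Z$ by \eqref{fin}, so $x\in K=\{0\}$. Given any $x$, choose $r,s\in Z$ with $\sigma(r)=\lambda$ and $\sigma(s)=\tau(x)$; then $\sigma(r*x+s)=x$ by \eqref{mult} and \eqref{fin}. Hence $\sigma$ is bijective.

The central elements $e=\lambda\alpha$ and $f=\lambda\beta$ satisfy $e+f=1$ and $ef=0$, so they are complementary idempotents. Since $\beta^2[x,y]=f\kappa^2[x,y]=f[\sigma(x),\sigma(y)]$, formula \eqref{mult} takes the form
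$$\sigma(x*y)=e\sigma(x)\sigma(y)+f\sigma(y)\sigma(x).$$
In other words, $\sigma$ is an algebra isomorphism from $A$ onto $eB\oplus(fB)^{\rm op}$. It is therefore the direct sum of an isomorphism $\sigma^{-1}(eB)\to eB$ and an antiisomorphism $\sigma^{-1}(fB)\to fB$.

Finally, suppose that $x_n\to0$ and $\mu(x_n)\to c$. Since $Z$ is closed, substituting $x_n$ for $x$ in \eqref{form} and passing to the limit gives $cB\subseteq Z$, so $c=0$ by (F1). By the closed graph theorem $\mu$ is continuous, and hence so are $\sigma$ and $\tau$.
\end{proof}

Theorem \ref{t} includes the case of von Neumann algebras without central summands of type $I_1$ or $I_2$ \cite[Corollary 5.4]{B}. The removal of semiprimeness matters for matrix algebras. Recall that a Banach algebra $R$ is {\em cyclically amenable} if every continuous derivation $D:R\to R^*$ satisfying $D(x)(y)=-D(y)(x)$ is inner. For a unital Banach algebra $R$ and $n\ge3$, the algebra $M_n(R)$ is $3$-free \cite[Corollary 2.22]{FIbook}, and it is zLpd if $R$ is cyclically amenable \cite[Theorem 4.4]{ABEV}. The closing observation of \cite{B} therefore extends as follows.

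\begin{corollary}
Let $R$ and $S$ be unital Banach algebras, with $R$ cyclically amenable, and let $m,n\ge3$. Then every continuous commutativity preserving linear bijection $\theta:M_n(R)\to M_m(S)$ satisfies {\rm (a)} or {\rm (b)} of Theorem \ref{t}.
\end{corollary}

For instance, one may take $R=\mathbb C[t]/(t^2)$. Here every $D$ as above is zero, since $D(1)=0$ and $D(t)(1)=D(t)(t)=0$, while $M_n(R)$ is not semiprime.

\end{document}
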